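\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Kl{\mathrm{Kl}}
\def\tr{\operatorname{tr}}

\title{On long bilinear forms with hyper--Kloosterman and binomial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small
We show that the Plancherel bound for bilinear forms with hyper--Kloosterman sums of rank $k\ge3$ modulo a prime $p$ can be improved on arbitrary intervals of length $p^{1-\varepsilon}$, for every $\varepsilon>0$. The saving is $p^{-c\varepsilon^2/\log\log p}$. For the binomial sums $\sum_x e((mx+nx^k)/p)$ we obtain a power saving in the same range. It follows that unions of intervals of length $p^\varepsilon$ are independent under the map $x\mapsto x^k$.
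}

\section{Introduction}

Let $p$ be a prime number, $\psi(x)=e^{2\pi ix/p}$ and $k\ge2$. The normalized hyper--Kloosterman sum is
\[
 \Kl_k(z)=p^{-(k-1)/2}\sum_{y_1\cdots y_k=z}\psi(y_1+\dots+y_k),\qquad z\in\F_p^*,
\]
and we put $\Kl_k(0)=0$. By an interval we mean a set of consecutive residues. Given $a\in\F_p^*$ and intervals $I,J$ with at most $M$ elements each, consider
\[
 \mathcal B_k(\alpha,\beta)=\sum_{m\in I}\sum_{n\in J}\alpha_m\beta_n\Kl_k(amn),
\]
where $\alpha_m,\beta_n$ are arbitrary complex numbers. Deligne's bound $|\Kl_k|\le k$ gives $|\mathcal B_k|\le kM\|\alpha\|\|\beta\|$, and the Plancherel formula on $\F_p^*$ gives
\begin{equation}\label{f:Planch}
 |\mathcal B_k(\alpha,\beta)|\le p^{1/2}\|\alpha\|\|\beta\|.
\end{equation}
The basic problem about these forms is to improve on the smaller of the two bounds. We study it for long intervals, where the smaller one is \eqref{f:Planch}.

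Completion does not improve \eqref{f:Planch} for $M\ge p^{1/2}$, see \cite[Theorem 1.17]{FKM}. Kowalski, Michel and Sawin \cite[Theorem 1.1]{KMS1} went past this point. For equal lengths their result reads as follows.

\begin{theorem}
Let $p^{1/8}<M<p^{5/8}$, $I=[1,M]$ and $J\subseteq[1,p-1]$. Then for any $\eta>0$
\[
 \mathcal B_k(\alpha,\beta)\ll_{k,\eta}p^{\eta}\big(M^{1/2}+M^{5/8}p^{11/64}\big)\|\alpha\|\|\beta\|.
\]
\end{theorem}

This is better than \eqref{f:Planch} when $M\le p^{21/40-\varepsilon}$. The method was extended to many other kernels in \cite{KMS2}, \cite{FKMS}, again for lengths near $p^{1/2}$.

Much more is known for $k=2$, where the kernel comes from the action of $\mathrm{SL}_2(\F_p)$ on the projective line. Shkredov \cite{Sh} used growth in this group to obtain power savings, and his approach works up to $M=p^{1-\varepsilon}$. Pascadi \cite{Pas} and Blomer--Pascadi \cite{BP} found strong bounds near the square root of the modulus, and Kim and Lee \cite{KL} treated the long range for all moduli. These arguments are tied to $k=2$. As far as we know, for $k\ge3$ no improvement of \eqref{f:Planch} was available at any length $M\ge p^{2/3}$.

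Our first result gives such an improvement for all ranks $k\ge3$ and all lengths $p^{1-\varepsilon}$.

\begin{theorem}\label{t:Kl}
Let $k\ge3$, $p\ge17$, $a\in\F_p^*$ and $1\le H\le p$. Let $I,J$ be any intervals with at most $p/H$ elements each. Then
\[
 \mathcal B_k(\alpha,\beta)\ll k\,p^{1/2}\|\alpha\|\|\beta\|\exp\left(-\frac{(\log H)^2}{6000\log p\,\log\log p}\right),
\]
where the implied constant is absolute.
\end{theorem}

Thus for fixed $k$ the norm of the form is $o(p^{1/2})$ as soon as $\log H/\sqrt{\log p\log\log p}\to\infty$. For $H=p^\varepsilon$ we save $p^{-\varepsilon^2/(6000\log\log p)}$. This is more than any power of $\log p$, but it is not a power of $p$, and we do not prove a power saving here; see Remark \ref{r:loss}.

The theorem can be restated in terms of Gauss sums $g(\chi)=\sum_{x\ne0}\chi(x)\psi(x)$, since for $a=1$
\[
 p^{-1/2}\mathcal B_k(\alpha,\beta)=\frac1{p-1}\sum_{\chi}\Big(\frac{g(\chi)}{\sqrt p}\Big)^k\sum_{m}\alpha_m\overline{\chi}(m)\sum_n\beta_n\overline\chi(n).
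\]
So the $k$th power of the normalized Gauss sum does not correlate with a product of two Dirichlet polynomials of length $p^{1-\varepsilon}$, whatever their coefficients are.

Our second result concerns the binomial sums
\[
 S_k(m,n)=p^{-1/2}\sum_{x\in\F_p}\psi(mx+nx^k).
\]
For them the same method does give a power saving.

\begin{theorem}\label{t:bin}
Let $2\le k<p$, $a\in\F_p^*$ and $1\le H\le p$. Let $I,J$ be any intervals with at most $p/H$ elements each. Then
\[
 \sum_{m\in I\setminus\{0\}}\sum_{n\in J}\alpha_m\beta_nS_k(m,an)\ll_k p^{1/2}\|\alpha\|\|\beta\|\exp\left(-\frac{(\log H)^2}{400k\log p}\right).
\]
\end{theorem}

It is known that unions of intervals of length $p^\varepsilon$ are independent under the map $x\mapsto x^{-1}$, see \cite{MMS}, \cite{Sh}, \cite{KL}. For the map $x\mapsto x^k$, Weil's bound yields this only for intervals longer than $p^{1/2+\varepsilon}$. The first part of the next corollary removes that restriction. The second part improves Vinogradov's bilinear estimate for reciprocals of such sets.

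\begin{corollary}\label{c:int}
Let $p\ge17$, $2\le k<p$, $a\in\F_p^*$ and $1\le N\le p$. Let $A,B\subseteq\F_p$ be unions of intervals with at least $N$ elements each. Then
\begin{equation}\label{f:power}
 \big|\{x\in A: ax^k\in B\}\big|-\frac{|A||B|}p\ll_k\sqrt{|A||B|}\,\exp\left(-\frac{(\log N)^2}{1600k\log p}\right)
\end{equation}
and
\begin{equation}\label{f:recip}
 \sum_{\substack{x\in A,\ y\in B\\ xy\ne0}}\psi\Big(\frac a{xy}\Big)\ll\sqrt{p|A||B|}\,\exp\left(-\frac{(\log N)^2}{24000\log p\,\log\log p}\right).
\end{equation}
\end{corollary}

In the proofs we compare an upper bound for a trace with a lower bound for a multiplicity. This scheme is due to Sarnak and Xue \cite{SX}, and it is also the last step in the work of Bourgain and Gamburd \cite{BG}. In those papers both bounds come from a finite group. We have no such group and obtain both bounds differently.

In Section \ref{sec:trace} we show that the relevant traces are bounded independently of $p$. For hyper--Kloosterman sums the trace of a word is an exponential sum over a torus. When $k\ge3$, all faces of its Newton polyhedron away from the origin turn out to be unimodular simplices. Hence there is square--root cancellation for \emph{all} nonzero values of the parameters, which lets us take the parameters from very short progressions.

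In Section \ref{sec:dil} we produce many nearly orthogonal copies of a singular vector by dilating it by small integers. The use of small multipliers as a source of orthogonality is familiar from the criterion of Daboussi and K\'atai \cite{Kat}.

We write $\|\cdot\|$ for the $\ell^2$--norm and for the operator norm, and $|x|_p$ for the distance from $x$ to the nearest multiple of $p$. The symbol $1_X$ denotes the indicator of a set $X$ and also the operator of multiplication by it. Logarithms are natural unless a base is shown.

\section{Preliminary results}

We treat together two matrices $K$ indexed by $\F_p\times\F_p$:
\begin{align*}
 K(m,n)&=p^{-1/2}\Kl_k(amn), & e&=-1 &&\text{(the Kloosterman case)},\\
 K(m,n)&=p^{-1/2}S_k(m,an), & e&=k &&\text{(the binomial case)}.
\end{align*}

\begin{lemma}\label{l:K}
In both cases $\|K\|^2\le k$, one has $|K(m,n)|\le kp^{-1/2}$ for $(m,n)\ne(0,0)$, and
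\begin{equation}\label{f:hom}
 K(rm,r^en)=K(m,n),\qquad r\in\F_p^*.
\end{equation}
In the Kloosterman case $\|K\|\le1$ and $KK^*=K^*K=1-\Pi$, where $\Pi$ is positive semidefinite and $\tr\Pi\le2$.
\end{lemma}

\begin{proof}
The pointwise bounds are those of Deligne \cite{Del} and Weil \cite{Weil}. Formula \eqref{f:hom} is immediate.

In the Kloosterman case $K$ kills $1_{\{0\}}$, and it sends a multiplicative character $\chi$ to the function $m\mapsto(g(\chi)/\sqrt p)^k\overline\chi(am)$. We have $|g(\chi)|=\sqrt p$ for nontrivial $\chi$ and $g(\chi)=-1$ for the trivial one. This gives the last assertion.

In the binomial case put $f(y)=\sum_n\beta_n\psi(ny)$. Then $\|K\beta\|^2=p^{-1}\sum_x|f(ax^k)|^2\le k\|\beta\|^2$.
\end{proof}

Let $E_h$ be the operator of multiplication by $\psi(hx)$ on $\ell^2(\F_p)$. For $\mathbf h=(h_1,\dots,h_{2j})\in\F_p^{2j}$ define
\[
 t(\mathbf h)=\tr\big(E_{h_1}KE_{h_2}K^*\cdots E_{h_{2j-1}}KE_{h_{2j}}K^*\big).
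\]
We call a random vector $\mathbf h$ \emph{$U$--spread} if its coordinates are independent and each of them takes every value with probability at most $1/U$.

Let $G=\F_p*\F_p$ be the free product of two copies of the additive group. Let $\gamma(\mathbf h)\in G$ be the product of $h_1,\dots,h_{2j}$, where the odd coordinates are placed in the first factor and the even ones in the second. We need a crude bound of Kesten's type \cite{Kes}.

\begin{lemma}\label{l:free}
If $\mathbf h$ is $U$--spread, then $\mathbb P(\gamma(\mathbf h)=1)\le4^jU^{-2j/3}$.
\end{lemma}

\begin{proof}
Multiply the letters from left to right. Call step $i$ bad if the reduced form of the product of the first $i$ letters does not end with a syllable from the factor containing $h_i$. Given the earlier letters, exactly one value of $h_i$ is bad.

A bad step lowers the reduced length by at most one, and a good step never lowers it. A good step raises it by one if it is the first step or follows a good step. With $b$ bad steps the final length is therefore at least $2j-3b$. So $\gamma(\mathbf h)=1$ forces $b\ge2j/3$. There are at most $4^j$ possible sets of bad steps.
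\end{proof}

Let $\Phi=\sum_wc_wz^w$ be a Laurent polynomial in $z_1,\dots,z_n$ over $\F_p$. Its Newton polyhedron $\Delta\subset\mathbb R^n$ is the convex hull of the origin and of the exponents $w$ with $c_w\ne0$. For a face $\Sigma$ put $\Phi_\Sigma=\sum_{w\in\Sigma}c_wz^w$. One calls $\Phi$ \emph{nondegenerate} if, for every face $\Sigma$ not containing the origin, the polynomials $z_i\,\partial\Phi_\Sigma/\partial z_i$ have no common zero in $(\overline\F_p^{\,*})^n$. The next result is due to Adolphson and Sperber \cite{AS}. For a version valid in every characteristic see Denef and Loeser \cite[Theorem 1.3]{DL}.

\begin{theorem}\label{t:AS}
If $\Phi$ is nondegenerate and $\dim\Delta=n$, then
\[
 \Big|\sum_{z\in(\F_p^*)^n}\psi(\Phi(z))\Big|\le n!\operatorname{Vol}(\Delta)\,p^{n/2}.
\]
\end{theorem}

\section{On traces of words}\label{sec:trace}

\subsection{Hyper--Kloosterman sums}

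The following lemma is the only place where we use the condition $k\ge3$.

\begin{lemma}\label{l:toric}
In the Kloosterman case with $k\ge3$, suppose that all $h_i$ are nonzero. Then $|t(\mathbf h)|\le k^{2j}$.
\end{lemma}

\begin{proof}
Take the index $i$ modulo $2j$ and put $n=2jk$. Opening all Kloosterman sums, we get
\[
 t(\mathbf h)=p^{-n/2}\sum\psi(\Phi),
\]
where the sum is over the $n$ variables $x_i,y_{i,1},\dots,y_{i,k-1}\in\F_p^*$ and
\[
 \Phi=\sum_{i=1}^{2j}h_ix_i+\sum_{i=1}^{2j}(-1)^{i+1}\Big(y_{i,1}+\dots+y_{i,k-1}+\frac{ax_ix_{i+1}}{y_{i,1}\cdots y_{i,k-1}}\Big).
\]
Let $\mathbf e_i\in\Z^n$ be the exponent of $x_i$, and let $\mathbf f_{i,1},\dots,\mathbf f_{i,k}$ be the exponents of the $k$ monomials in the $i$th bracket. All these exponents are distinct and occur in $\Phi$ with nonzero coefficients. They satisfy
\begin{equation}\label{f:rel}
 \mathbf f_{i,1}+\dots+\mathbf f_{i,k}=\mathbf e_i+\mathbf e_{i+1}.
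\end{equation}
Delete one of $\mathbf f_{i,1},\dots,\mathbf f_{i,k}$ for each $i$. By \eqref{f:rel} the remaining $n$ exponents form a basis of $\Z^n$. Call the $k^{2j}$ bases obtained in this way \emph{standard}. In particular, $\dim\Delta=n$.

Let $\Sigma$ be a face of $\Delta$ not containing the origin. There is a linear form $\lambda$ with $\lambda=1$ on $\Sigma$ and $\lambda\le1$ on $\Delta$. If $\mathbf f_{i,1},\dots,\mathbf f_{i,k}$ all belonged to $\Sigma$, then \eqref{f:rel} would give
\[
 k=\lambda(\mathbf e_i)+\lambda(\mathbf e_{i+1})\le2,
\]
which is false. Hence the exponents lying on $\Sigma$ form a part of a standard basis, and so they are linearly independent modulo $p$. A common zero $z$ of the logarithmic derivatives of $\Phi_\Sigma$ would give a relation $\sum_{w\in\Sigma}(c_wz^w)\,w=0$ in $\overline\F_p^{\,n}$ with nonzero coefficients. Thus $\Phi$ is nondegenerate.

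Finally, $\Delta$ is the union of the pyramids with apex at the origin over the facets not containing the origin. Such a facet contains at least $n$ exponents, so its exponents form a whole standard basis. Its pyramid has volume $1/n!$. Therefore $n!\operatorname{Vol}(\Delta)\le k^{2j}$, and Theorem \ref{t:AS} finishes the proof.
\end{proof}

\begin{proposition}\label{p:Kl}
In the Kloosterman case with $k\ge3$, let $\mathbf h$ be $U$--spread and $U^j\ge p^8$. Then $\E|t(\mathbf h)|^2\le5k^{4j}$.
\end{proposition}

\begin{proof}
We first show by induction on $j$ that
\begin{equation}\label{f:word}
 |t(\mathbf h)|\le k^{2j}+2j\qquad\text{whenever }\gamma(\mathbf h)\ne1.
\end{equation}
By Lemma \ref{l:toric} we may assume that $h_i=0$ for some $i$. Read cyclically, our word then contains $KK^*$ or $K^*K$. Replace this product by the identity. Since all factors have norm at most one, Lemma \ref{l:K} shows that the trace changes by at most $\tr\Pi\le2$.

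If $j=1$, we are left with $\tr E_h$ for some $h\ne0$, which is zero. If $j\ge2$, the two neighbours of $E_{h_i}$ merge into $E_{h_{i-1}+h_{i+1}}$. We are left with $t(\mathbf h')$, where $\mathbf h'\in\F_p^{2j-2}$ and $\gamma(\mathbf h')$ is conjugate to $\gamma(\mathbf h)$. This proves \eqref{f:word}.

We always have $|t(\mathbf h)|\le p$. So Lemma \ref{l:free} gives
\[
 \E|t(\mathbf h)|^2\le(k^{2j}+2j)^2+4^jp^2U^{-2j/3}\le4k^{4j}+4^j\le5k^{4j}.\qedhere
\]
\end{proof}

\subsection{Binomial sums}

In this case the trace counts closed paths of an algebraic correspondence. We have to show that there is rarely a whole curve of them.

\begin{proposition}\label{p:bin}
In the binomial case with $2\le k<p$, let $\mathbf h$ be $U$--spread. Suppose that $U^j\ge p^8$ and $k^{j+1}\le U^{1/2}$. Then $\E|t(\mathbf h)|^2\le5k^{4j}$.
\end{proposition}

\begin{proof}
Put $u_i=-h_{2i-1}$ and $v_i=h_{2i}/a$. Open the sums $S_k$ and sum over the matrix indices. We find that $t(\mathbf h)$ is the number of solutions in $\F_p$ of the system
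\begin{equation}\label{f:sys}
 y_i^k=(y_{i-1}+u_i)^k+v_i\quad(1\le i\le j),\qquad y_j=y_0.
\end{equation}
Thus $t(\mathbf h)\le pk^j$. If \eqref{f:sys} has finitely many solutions over $\overline\F_p$, then $t(\mathbf h)\le k^j$ by B\'ezout's theorem. Otherwise call $\mathbf h$ degenerate. It is enough to prove that
\begin{equation}\label{f:deg}
 \mathbb P(\mathbf h\text{ is degenerate})\le(2k)^jU^{-j/4},
\end{equation}
because then $\E|t(\mathbf h)|^2\le k^{2j}+k^{2j}(2k)^j\le2k^{4j}$.

Let $F=\overline\F_p(T)$, and fix a $k$th root $c^{1/k}$ of every $c\in\overline F$. For a tuple $\zeta=(\zeta_1,\dots,\zeta_j)$ of $k$th roots of unity define
\[
 y_0=T,\qquad y_i=\zeta_i\big((y_{i-1}+u_i)^k+v_i\big)^{1/k},\qquad d_i=[F(y_i):F].
\]
If $\mathbf h$ is degenerate, the solution set of \eqref{f:sys} contains an irreducible curve. The coordinate $y_0$ is nonconstant on it, since the other coordinates are algebraic over $\overline\F_p(y_0)$. Embedding the function field of this curve into $\overline F$, we see that $d_j=1$ for some $\zeta$.

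Fix $\zeta$. Each of $y_{i-1},y_i$ has degree at most $k$ over the field generated over $\overline\F_p$ by the other. In particular, every $y_i$ is transcendental over $\overline\F_p$ and $d_{i-1}/k\le d_i\le kd_{i-1}$. Call step $i$ good if $d_i=kd_{i-1}$, and bad otherwise. We claim that, given the earlier steps, step $i$ is bad with probability at most $k^{j+1}/U$.

Write $y=y_{i-1}$, $L=F(y)$ and $z=(y+u_i)^k$. The extension $L/F$ is separable because $p\nmid k$. So if $F(z)\ne L$, there is a conjugate $y'\ne y$ of $y$ over $F$ with
\[
 (y'+u_i)^k=(y+u_i)^k.
\]
For a fixed $y'$ this is an equation of degree exactly $k-1$ in $u_i$. Hence $F(z)=L$ for all but at most $k^j$ values of $u_i$.

Suppose that $F(z)=L$. Then $F(y_i)\supseteq L$, and the step is good if $X^k-(z+v_i)$ is irreducible over $L$. The field $L$ contains $\overline\F_p$, so irreducibility can fail only if $z+v_i$ is an $\ell$th power in $L$ for some prime $\ell\mid k$. The elements $z+v$, $v\in\F_p$, are independent modulo $\ell$th powers in $\overline\F_p(z)^*$. If $s$ of them become $\ell$th powers in $L$, Kummer theory gives
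\[
 \ell^s\le[L:\overline\F_p(z)]\le k^i\le k^j.
\]
Summing over the primes $\ell\mid k$, we exclude at most $(k-1)k^j$ values of $v_i$. This proves the claim.

The equality $d_j=1$ requires at least $j/2$ bad steps, and each step is bad with conditional probability at most $U^{-1/2}$. There are at most $2^j$ sets of bad steps and $k^j$ tuples $\zeta$. This gives \eqref{f:deg}.
\end{proof}

\section{On dilations of singular vectors}\label{sec:dil}

In this section $K$ is either of our two matrices. A dilation moves the centre of an interval, so we first pass to pairs of residues and keep track only of their differences. Let $V=K\otimes\overline K$ be the operator on $\ell^2(\F_p^2)$ with entries $K(m,n)\overline{K(m',n')}$. Put
\[
 Y=\{(x,x'):|x-x'|_p\le p/H\},\qquad X=\{(x,x')\in Y:x\ne x'\}.
\]
For $X'\subseteq X$ write $\tau(X')=\|1_{X'}V1_Y\|$.

\begin{lemma}\label{l:pairs}
Let $I,J$ be intervals with at most $p/H$ elements each. Then
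\[
 \|1_{I\setminus\{0\}}K1_J\|\ll\tau(X)^{1/2}+kH^{-1/6}.
\]
\end{lemma}

\begin{proof}
Denote the norm on the left by $\sigma$, and assume that $\sigma>0$. Take unit vectors $\alpha,\beta$ supported on $I\setminus\{0\}$ and $J$ with $1_{I\setminus\{0\}}K\beta=\sigma\alpha$. By Lemma \ref{l:K} and the Cauchy--Schwarz inequality, $\max|\alpha_m|\le k/(\sigma\sqrt H)$. Next,
\[
 \sigma^2=\langle V(\beta\otimes\overline\beta),\,\alpha\otimes\overline\alpha\rangle.
\]
The vector $\beta\otimes\overline\beta$ is supported on $Y$. The vector $\alpha\otimes\overline\alpha$ is supported on the union of $X$ and the diagonal, and its diagonal part has norm $(\sum|\alpha_m|^4)^{1/2}\le\max|\alpha_m|$. Since $\|V\|\le k$, we obtain
\[
 \sigma^2\le\tau(X)+\frac{k^2}{\sigma\sqrt H},
\]
and the lemma follows.
\end{proof}

Let $P$ be an integer coprime to $p$, and let $U$ be an integer with $1\le U\le p$. Put
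\[
 \Omega=\{(x,x'):|P(x-x')|_p\le p/(2U)\}.
\]
Let $h_1,\dots,h_{2j}$ be independent copies of $P(b-b')$, where $b,b'$ are independent and uniform on $\{1,\dots,U\}$. This vector $\mathbf h$ is $U$--spread.

\begin{proposition}\label{p:amp}
Let $X'\subseteq X$ and $\mathcal R\subseteq\F_p^*$. Suppose that $rX'\subseteq\Omega$ and $r^eY\subseteq\Omega$ for all $r\in\mathcal R$. Suppose also that no point belongs to $rX'$ for more than $\nu$ values of $r\in\mathcal R$. Then
\[
 |\mathcal R|\,\tau(X')^{2j}\le9^j\nu\,\E|t(\mathbf h)|^2.
\]
\end{proposition}

\begin{proof}
The operator $W=\E(E_{h_1}\otimes\overline{E_{h_1}})$ is multiplication by
\[
 w(x,x')=\Big|\frac1U\sum_{b=1}^U\psi\big(Pb(x-x')\big)\Big|^2.
\]
This function is nonnegative, and $w\ge4/\pi^2>1/3$ on $\Omega$. Put $D=W^{1/2}VW^{1/2}$. Since $\tr(Z\otimes\overline Z)=|\tr Z|^2$ for any matrix $Z$, we have
\begin{equation}\label{f:trace}
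 \tr(DD^*)^j=\tr(WVWV^*)^j=\E|t(\mathbf h)|^2.
\end{equation}

Write $\tau=\tau(X')$ and assume that $\tau>0$. Choose unit vectors $u,v$ supported on $X'$ and $Y$ with $\langle Vv,u\rangle=\tau$. For $r\in\mathcal R$ put $u_r(z)=u(r^{-1}z)$ and $v_r(z)=v(r^{-e}z)$. By \eqref{f:hom} we still have $\langle Vv_r,u_r\rangle=\tau$.

Both $u_r$ and $v_r$ are supported on $\Omega$. So the vectors $w^{-1/2}u_r$ and $w^{-1/2}v_r$, extended by zero outside $\Omega$, have norm at most $\sqrt3$. Let $f_r$ be the unit vector proportional to $w^{-1/2}u_r$. Then $\tau\le3\|D^*f_r\|$, and Jensen's inequality gives
\[
 \tau^{2j}\le9^j\langle DD^*f_r,f_r\rangle^j\le9^j\langle(DD^*)^jf_r,f_r\rangle.
\]
For any vector $f$ one has
\[
 \sum_{r\in\mathcal R}|\langle f,f_r\rangle|^2\le\sum_{r\in\mathcal R}\|1_{rX'}f\|^2\le\nu\|f\|^2.
\]
Applying this to an orthonormal eigenbasis of $DD^*$, we get
\[
 \sum_{r\in\mathcal R}\langle(DD^*)^jf_r,f_r\rangle\le\nu\tr(DD^*)^j.
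\]
It remains to use \eqref{f:trace}.
\end{proof}

\section{The proofs of Theorems \ref{t:Kl}, \ref{t:bin} and Corollary \ref{c:int}}

Both theorems are bounds for the norm in Lemma \ref{l:pairs}. In each case we will be able to assume that $H$ is large, and we take
\[
 U=\lfloor H^{1/2}/2\rfloor\ge H^{1/3},\qquad j=\Big\lceil\frac{24\log p}{\log H}\Big\rceil\le\frac{25\log p}{\log H}.
\]
With this choice $U^j\ge p^8$ and $pH^{-1/2}\le p/(2U)$.

\subsection{The proof of Theorem \ref{t:Kl}}

Put $Q=(\log H)^2/(\log p\log\log p)$. In view of \eqref{f:Planch} we may assume that $Q\ge1$ and that $p$ exceeds an absolute constant. Then $H$ is large, and
\[
 \omega:=\Big\lfloor\frac{\log H}{20\log\log p}\Big\rfloor\ge\frac{\log H}{40\log\log p}.
\]
Let $s=\lceil2\log_2p\rceil$. Since $s\omega\le(\log p)^2$, each of the first $s\omega$ primes is at most $(\log p)^4$. Split these primes into $s$ groups of size $\omega$, and let $P_1,\dots,P_s$ be the products over the groups. These numbers are squarefree, pairwise coprime and at most $H^{1/4}$.

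For $(x,x')\in X$ let $d$ be the integer with $d\equiv x-x'\pmod p$ and $0<|d|\le p/H$. Let $X_i\subseteq X$ be the set where $(d,P_i)=1$. The integer $d$ has at most $\log_2p$ prime factors. So the function $c=\sum_i1_{X_i}$ is at least $s/2$ on $X$. Writing a vector $u$ supported on $X$ as $\sum_i1_{X_i}u/c$, we find that
\[
 \tau(X)\le2\max_i\tau(X_i).
\]

Fix $i$. We apply Proposition \ref{p:amp} with $P=P_i$ and $X'=X_i$, taking for $\mathcal R$ the set of all $2^\omega$ positive divisors of $P$. Recall that now $e=-1$. For $r\mid P$ and $|d|\le p/H$, the integers $Prd$ and $(P/r)d$ are at most $pH^{-1/2}$ in absolute value. Hence $rX_i\subseteq\Omega$ and $r^{-1}Y\subseteq\Omega$.

The sets $rX_i$ are pairwise disjoint. Indeed, $|rd|<p/2$, so a point of $rX_i$ determines the integer $rd$, and then $r=(rd,P)$. Thus we can take $\nu=1$.

Propositions \ref{p:amp} and \ref{p:Kl} now give $2^\omega\tau(X_i)^{2j}\le5\cdot9^jk^{4j}$. Since $\omega/(2j)\ge Q/2000$, it follows that
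\[
 \tau(X)\le14k^2\,2^{-\omega/(2j)}\le14k^2\exp(-Q/3000).
\]
Also $Q\le\log H$, so $H^{-1/6}\le\exp(-Q/6)$. Lemma \ref{l:pairs} gives the bound $O(k\exp(-Q/6000))$ for the norm. The row $m=0$ of $K$ is zero, and the theorem follows. \qed

\begin{remark}\label{r:loss}
The kernel $\Kl_k(amn)$ forces us to multiply one variable by $r$ and to divide the other by $r$. Hence all our multipliers must divide a single integer $P$, and there are at most $P^{O(1/\log\log P)}$ of them. This is why the argument does not give a power saving. In the binomial case both variables are multiplied, and the restriction disappears.
\end{remark}

\begin{problem}
Obtain a power saving in Theorem \ref{t:Kl} for $H=p^\varepsilon$.
\end{problem}

\subsection{The proof of Theorem \ref{t:bin}}

Since $\|K\|^2\le k$, we may assume that $p$ is large in terms of $k$ and that
\[
 (\log H)^2\ge156\log k\,\log p.
\]
Then $(j+1)\log k\le\frac16\log H$. So $k^{j+1}\le U^{1/2}$, and Proposition \ref{p:bin} applies.

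We use Proposition \ref{p:amp} with $P=1$ and $X'=X$, taking for $\mathcal R$ the set of primes up to $H^{1/(2k)}$. For $r\in\mathcal R$ we have $r\le r^k\le H^{1/2}$. Hence $rX\subseteq\Omega$ and $r^kY\subseteq\Omega$.

If $(x,x')\in rX$, then $r$ divides the nonzero integer $|x-x'|_p$. So we can take $\nu=\log_2p$. Our assumptions make $H^{1/(2k)}$ larger than any fixed power of $\log p$, and Chebyshev's estimate gives $|\mathcal R|/\nu\ge H^{1/(4k)}$. Therefore
\[
 \tau(X)\le7k^2H^{-1/(8kj)}\le7k^2\exp\left(-\frac{(\log H)^2}{200k\log p}\right).
\]
Lemma \ref{l:pairs} completes the proof. \qed

\subsection{The proof of Corollary \ref{c:int}}

Write
\[
 1_A(x)=p^{-1/2}\sum_m\alpha_m\psi(mx),\qquad 1_B(x)=p^{-1/2}\sum_n\beta_n\psi(nx),
\]
so that $\|\alpha\|^2=|A|$ and $\|\beta\|^2=|B|$. Put $H=N^{1/2}$ and $I=\{m:|m|_p\le p/(4H)\}$. This interval has at most $p/H$ elements.

The set $A$ is a disjoint union of at most $|A|/N$ intervals. Hence for $h\ge1$
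\[
 \sum_m|\alpha_m|^2|1-\psi(hm)|^2=|A\,\triangle\,(A+h)|\le\frac{2h|A|}N.
\]
For $m\notin I$, the mean of $|1-\psi(hm)|^2$ over $1\le h\le\lceil4H\rceil$ is at least one. It follows that
\begin{equation}\label{f:tail}
 \sum_{m\notin I}|\alpha_m|^2\ll\frac{|A|}H,\qquad\text{and likewise}\qquad\sum_{n\notin I}|\beta_n|^2\ll\frac{|B|}H.
\end{equation}

The number of $x\in A$ with $ax^k\in B$ equals $\sum_{m,n}\alpha_m\beta_nK(m,n)$, where $K$ is the binomial matrix. By \eqref{f:tail} and Lemma \ref{l:K}, restricting both variables to $I$ costs $O_k(H^{-1/2}\sqrt{|A||B|})$. The term $m=n=0$ equals $|A||B|/p$. By the pointwise bound of Lemma \ref{l:K}, the other terms with $m=0$ contribute $O_k(H^{-1/2}\sqrt{|A||B|})$. Theorem \ref{t:bin} bounds the remaining terms, and \eqref{f:power} follows.

The sum in \eqref{f:recip} equals $\sum_{m,n}\alpha_m\beta_n\Gamma(m,n)$, where
\[
 \Gamma(m,n)=\frac1p\sum_{x,y\ne0}\psi\Big(mx+ny+\frac a{xy}\Big).
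\]
The matrix $\Gamma$ has the same norm as the matrix $(\psi(a/(xy)))_{x,y\ne0}$, so its norm is at most $\sqrt p$. By \eqref{f:tail}, restricting both variables to $I$ costs $O(H^{-1/2}\sqrt{p|A||B|})$.

We have $|\Gamma(0,0)|\le1$, and $\Gamma(m,n)=1/p$ if exactly one of $m,n$ is zero. So the terms with $mn=0$ contribute $O(\sqrt{|A||B|})$. For $mn\ne0$ we have $\Gamma(m,n)=\Kl_3(amn)$, and Theorem \ref{t:Kl} gives \eqref{f:recip}. \qed

\end{document}
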